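# Exact work averages and fluctuation relations from non-ideal measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A device prepared with finite resources cannot perform the ideal energy measurements on which the two-point definition of work relies. Read in the usual way, such a device biases the average work and generally violates Crooks' theorem. We show that both defects can be removed together. For pointers at sufficiently low but non-zero temperature, a relabelling of the outcomes gives the exact average work in both time directions and exact Jarzynski and Crooks relations, for every unitary process. This is possible precisely when the initial and final spectra differ by more than a shift. Optimising over all two-point devices, we find the threshold on the pointer's energy range at which exactness sets in. Below it we find the least bias, in closed form for qubits and to leading order in general. We also show that, for generic spectra, the least error in the work distribution equals the least error of ground-state cooling, and that three moments of work can be exact at finite cost.

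## I. Introduction

No kitchen scale is perfect, and a better one costs more. Its owner has a cheaper option, which is to keep the mechanism and redraw the dial. Making the readings right on average is easy. The task is harder if their scatter must also obey a prescribed law. Work measurements on quantum systems pose this harder task. The first law fixes the average, the relations of Jarzynski [1] and Crooks [2] constrain the fluctuations, and the third law makes every apparatus imperfect. Here we determine when an imperfect apparatus can meet all of these demands.

Fluctuating work is usually defined through the two-point measurement (TPM) scheme [3]. Its ideal projective measurements cannot be realised with a pointer at non-zero temperature [4,5]. Debarba, Manzano, Guryanova, Huber and Friis [6] replaced them by measurements with thermal pointers, whose correlation with the system is at most some $C_{\max}<1$. They found a bias in the average work, bounded by $1-C_{\max}$ times the final energy range. Jarzynski's equality could be retained, in general at an additional energy cost. Crooks' theorem failed, and the relation between dissipation and irreversibility [7] acquired correction terms. The connection between cost and accuracy remained qualitative.

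Related work has also found obstructions. Ito et al. [8] classified energy measurements that are independent of the energy values and the temperature. Among these, only depolarising back-action is compatible with Crooks' theorem, and it biases the average. Finite resolution produces further corrections [9]. Hovhannisyan and Imparato [10] showed that a state-independent scheme with the correct average and Jarzynski's equality at all temperatures is generically the ideal TPM scheme. State-independent schemes that reproduce the average for coherent inputs obey modified fluctuation relations [11,12]. Known noise can be removed from accumulated data [13,14], but inverting a noise matrix gives signed weights to individual runs, rather than a work value for each run.

Our main result is that, unless the two spectra agree up to a shift, the measurements of Ref. [6] can be made free of both the bias and the violations at finite $\beta_P$, the inverse pointer temperature. Only the rule that assigns work values to outcomes has to change. We then replace the qualitative relation between resources and accuracy by optimal bounds over all two-point devices. Our construction borrows two ideas: inversion of the noise matrix [14], and rare outlying work values, which Rubino, Hovhannisyan and Skrzypczyk [11] used to correct the average for coherent inputs.

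Section II fixes the setting. Section III treats the work distribution and its moments, and Sec. IV contains the results on fluctuation relations. Section V discusses their scope. Proofs are collected in the appendices.

## II. Framework

### II.1 Two-point measurement scheme

A $d$-level system is driven from a Hamiltonian $H$ to a Hamiltonian $H'$. Their eigenvalues are $E_1\le\dots\le E_d$ and $E'_1\le\dots\le E'_d$, with ranges $\Delta=E_d-E_1>0$ and $\Delta'=E'_d-E'_1>0$. At inverse temperature $0<\beta<\infty$, the Gibbs states $\tau,\tau'$ have populations $p_n,p'_m$ and free-energy difference $\Delta F$. The process is an arbitrary unitary $U$, with doubly stochastic transition matrix
$$T_{mn}=|\langle E'_m|U|E_n\rangle|^2 .$$

The ideal forward distribution $P_F$ gives weight $p_nT_{mn}$ to the work value $E'_m-E_n$. The backward experiment starts from the time reverse of $\tau'$ and applies $\Theta U^\dagger\Theta^\dagger$, where $\Theta$ is the time-reversal operator. Its ideal distribution $P_B$ gives weight $p'_mT_{mn}$ to $E_n-E'_m$.

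With $\sigma=\beta(W-\Delta F)$, the Jarzynski and Crooks relations for distributions $Q_F,Q_B$ read
$$\langle e^{-\sigma}\rangle_{Q_F}=1,\qquad Q_B(-W)=e^{-\sigma}Q_F(W).\tag{1}$$
The second implies the first. The ideal values of $\sigma$ are $\sigma_{mn}=\ln(p_n/p'_m)$, so the ideal mean dissipations are
$$\Sigma_F(T)=\sum_{m,n}p_nT_{mn}\sigma_{mn},\qquad \Sigma_B(T)=-\sum_{m,n}p'_mT_{mn}\sigma_{mn}.\tag{2}$$

Minima and maxima of such affine functions are taken over all doubly stochastic $T$. By Birkhoff's theorem they are attained at permutations, which are realised by unitaries. The rearrangement inequality shows that both functions in Eq. (2) are minimal at $T=\mathbb 1$. In terms of the relative entropy $D$, the smaller of the two minima is
$$s=\min\{D(p\|p'),\,D(p'\|p)\}.\tag{3}$$
It vanishes exactly when $E'_n-E_n$ is independent of $n$. We then call the spectra *congruent*. Cyclic processes are of this type.

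### II.2 Non-ideal measurements

Following Refs. [4,6], each energy measurement couples the system to a thermal pointer and reproduces the energy statistics of the incoming state. After the first outcome $n$, the system is left in a mixed state $\sum_l q_{l|n}|E_l\rangle\langle E_l|$. The record $(n,m)$ therefore has probability
$$p_n\sum_l q_{l|n}T_{ml}.\tag{4}$$
We say that the measurement has error at most $\epsilon$ if $q_{n|n}\ge1-\epsilon$ for all $n$.

The minimal-energy, maximally correlating measurements of Ref. [6] have $\epsilon=1-C_{\max}$. Here $C_{\max}$ is the sum of the $d_P/d$ largest eigenvalues of the pointer state $\tau_P$, whose dimension $d_P$ is a multiple of $d$.

The usual reading of the record is $W=E'_m-E_n$. A *relabelling* instead reports a value $W_x$ with probability $k(x|m,n)$, where $x$ ranges over a finite set. It changes neither the pointers nor their interaction with the system.

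### II.3 General work meters

To obtain limits that do not depend on a design, we define a *meter* by a unitary $V$ on system and pointer before the process, and a finite POVM $\{M_W\}$ on both afterwards:
$$Q(W)=\mathrm{Tr}\big[M_W(U\otimes\mathbb 1)\,V(\tau\otimes\tau_P)V^\dagger\,(U\otimes\mathbb 1)^\dagger\big].\tag{5}$$
The finite-dimensional pointer comprises all ancillas used before the process. Later ancillas are absorbed into the POVM. Maximally mixed ancillas and random choices of $(V,\{M_W\})$ are free. The scheme of Sec. II.2 is included, since its first readout can be deferred to the end.

A meter may depend on $H$, $H'$ and $\beta$, but not on $U$. Whenever we say that it has a property, we mean that it has it for every $U$. A *Crooks pair* consists of a forward and a backward meter that satisfy Eq. (1).

Two numbers describe the available resources:
$$C_*=\text{sum of the }d_P\text{ largest eigenvalues of }\tau\otimes\tau_P,\qquad \kappa=e^{\beta\Delta+\beta_P\Delta_P},\tag{6}$$
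where $\Delta_P$ is the pointer's energy range. Both are familiar from limits on cooling [15]. The first is the largest ground-state population of the system reachable by a joint unitary. The second is the ratio of the extreme eigenvalues of $\tau\otimes\tau_P$. Neither changes when maximally mixed ancillas are added. Where needed, labels $F,B$ distinguish the two experiments.

The state in Eq. (5) lies between $\lambda\mathbb 1$ and $\kappa\lambda\mathbb 1$, with $\lambda>0$ independent of $U$. Hence, for any function $\varphi\ge0$ and any two processes,
$$\langle\varphi(W)\rangle_{U}\le\kappa\,\langle\varphi(W)\rangle_{\tilde U}.\tag{7}$$

## III. Estimating work with finite resources

We first ask how well the whole distribution can be reproduced. Let
$$\mathcal E=\sup_U\tfrac12\sum_W|Q(W)-P(W)|$$
be the worst-case distance from the ideal distribution. Suppose that
$$E'_m-E_n=E'_i-E_j\quad\Longrightarrow\quad m-n\equiv i-j \pmod d.\tag{8}$$
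This holds for generic spectra, for generic cyclic processes, for two ladders of equal spacing, and for all qubits. In Appendix A.2 we prove that
$$\min_{\text{meters}}\mathcal E=1-C_*.\tag{9}$$
The least error in the work statistics is thus exactly the least error with which the same pointer can cool the system to its ground state. Moreover,
$$d\,p_d\,(1-C_{\max})\le1-C_*\le1-C_{\max}.\tag{10}$$
An error of order $1-C_{\max}$ in the distribution is therefore unavoidable for every meter.

This error need not appear in the low moments. If the spectra are not congruent and $\epsilon$ is small enough, there is a relabelling of the non-ideal scheme with $\mathcal E=O(\epsilon)$ and
$$\langle W^j\rangle_{Q_F}=\langle W^j\rangle_{P_F},\qquad j=1,2,3.\tag{11}$$

Conversely, if $E'_n-E_n$ takes $r$ distinct values, no meter reproduces the first $2r$ moments (Appendix A.3). The mean alone is always accessible, by measuring the final energy and subtracting $\mathrm{Tr}(H\tau)$. For congruent spectra the greatest number of exact leading moments is therefore one. For a qubit whose gap changes, it is three.

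## IV. Fluctuation relations

Imposing Crooks' theorem does not worsen the best accuracy common to both directions. Under Eq. (8), the least value of $\max(\mathcal E_F,\mathcal E_B)$ is $1-\min(C_{*F},C_{*B})$, with or without that requirement. The optimal pair in Appendix A.2 has the depolarised statistics of Ref. [8], however, so its averages are biased.

Our main result removes this bias. **Suppose that the spectra are not congruent, and let**
$$K=2+\frac{4d\,\beta(\Delta+\Delta')}{s\,\min(p_d,p'_d)}.\tag{12}$$
**If the first measurements of both experiments have error at most $\epsilon\le1/K$, their records can be relabelled so that, for every $U$,**
$$\begin{gathered}\langle W\rangle_{Q_F}=\langle W\rangle_{P_F},\qquad \langle W\rangle_{Q_B}=\langle W\rangle_{P_B},\\ Q_B(-W)=e^{-\beta(W-\Delta F)}Q_F(W),\qquad \mathcal E_F,\mathcal E_B\le K\epsilon .\end{gathered}\tag{13}$$

The proof is in Appendix A.4 and allows arbitrary degeneracies. Each record keeps its usual reading with probability at least $1-K\epsilon$. Only four additional work values are needed. They do not depend on $\epsilon$, so every higher moment stays within $O(\epsilon)$ of its ideal value. By Eqs. (9) and (10), this order of error in the distribution is optimal whenever Eq. (8) holds.

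The result applies directly to the minimal-energy measurements of Ref. [6]. The additional energy spent there to retain Jarzynski's equality is then unnecessary. Equation (13) also gives
$$\beta\big(\langle W\rangle_{Q_F}-\Delta F\big)=D\big(Q_F(W)\,\|\,Q_B(-W)\big)=D(U\tau U^\dagger\|\tau').\tag{14}$$
The estimated dissipation, the irreversibility of the observed data and the irreversibility of the undisturbed process [7] thus coincide, without correction terms.

The condition on the spectra is necessary. Under Jarzynski's equality, $\langle\sigma\rangle$ is the average of the non-negative function $e^{-\sigma}-1+\sigma$. If the mean is exact, Eq. (7) gives
$$\max\Sigma_F\le\kappa\min\Sigma_F.\tag{15}$$
For congruent spectra the right-hand side vanishes and the left-hand side does not. No meter can then combine an exact mean with Jarzynski's equality.

We next ask for the least resources that permit exactness, now among all meters. Say that a matrix $h$ *represents* a function $f$ if $f(T)=\sum_{m,n}h_{mn}T_{mn}$ for all doubly stochastic $T$. For $f=\Sigma_F$ or $\Sigma_B$, define
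$$\Gamma_F(f)=\min_h\sum_m\max_n h_{mn},\qquad \Gamma_B(f)=\min_h\sum_n\max_m h_{mn},\tag{16}$$
where $h$ ranges over the entrywise non-negative representations of $f-\min f$. These linear programs involve only the system. Their values lie between $\max f-\min f$ and $d$ times that range.

Let $\kappa_F,\kappa_B\ge d$. We show in Appendix A.5 that a meter with an exact mean and Jarzynski's equality exists **if and only if**
$$(\kappa_F-1)\min\Sigma_F\ge\Gamma_F(\Sigma_F).\tag{17}$$
A Crooks pair with both means exact exists if
$$(\kappa_X-1)\min f>\Gamma_X(f)\qquad\text{for }X\in\{F,B\},\ f\in\{\Sigma_F,\Sigma_B\},\tag{18}$$
and only if the corresponding non-strict inequalities hold.

Below the threshold, consider the worst-case bias $b=\beta\sup_U|\langle W\rangle_{Q_F}-\langle W\rangle_{P_F}|$. With $[y]_+=\max(y,0)$, set
$$b_X=\Big[\frac{\Gamma_X(\Sigma_F)}{\kappa_X-1}-\min\Sigma_F\Big]_+ .$$
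The least bias compatible with Jarzynski's equality satisfies
$$\frac{b_F}{1+2d/(\kappa_F-1)}\le b_{\min}\le b_F.\tag{19}$$
For Crooks pairs, replace $b_F$ by $\max(b_F,b_B)$, and replace $\kappa_F$ in the denominator by $\min(\kappa_F,\kappa_B)$. For a qubit we obtain the exact value for every $\kappa$:
$$b_{\min}=\frac{[\max\Sigma_F-\kappa\min\Sigma_F]_+}{\kappa+1}.\tag{20}$$
Here $\kappa=\kappa_F$ for Jarzynski's equality and $\kappa=\min(\kappa_F,\kappa_B)$ for Crooks' theorem.

The unavoidable bias in a cyclic process is thus governed by $1/\kappa$, rather than by $1-C_{\max}$. The difference is exponential in the pointer size. For a qubit measured with $N$ pointer qubits of gap $E_P$, the worst-case bias of the scheme in Ref. [6] decays as $[\cosh(\beta_PE_P/2)]^{-N+o(N)}$. The optimum decays as $e^{-N\beta_PE_P}$, with an exponent more than twice as large (Appendix A.6).

## V. Discussion

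Finite resources limit different features of work in different ways. The distribution always has an error, which for generic spectra is exactly the error of ground-state cooling. The average and the fluctuation relations can be exact together above a finite threshold. The only exception is the congruent case, in which some process dissipates nothing.

Our relabellings depend on the temperature, and this cannot be avoided in general. By Theorem 2 of Ref. [10], for non-degenerate $H$ and non-degenerate work values, a state-independent scheme with an exact mean and Jarzynski's equality at all temperatures has the ideal TPM statistics. Equation (9) excludes those statistics. The dependence on temperature and spectra also places our schemes outside the classification of Ref. [8].

Several limitations remain. As in Ref. [6], the readings estimate the work of the undisturbed process, and we do not charge for processing the classical record. The meters that attain Eqs. (17)–(20) use rare large readings and need not be close to the TPM distribution, whereas those of Eq. (13) are. We have not optimised $K$, nor determined the greatest number of exact moments for non-congruent spectra with $d>2$.

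## Appendices

Appendix A.1 provides two tools used throughout. Appendices A.2 and A.3 prove the statements of Sec. III. Appendix A.4 proves the main result, and Appendix A.5 derives the thresholds and the least bias. Appendix A.6 treats a two-level system.

### A.1 Representations and Relabellings

Representations are not unique. The matrices with entries $p_n$, $p'_m$ and $1/d$ all represent the constant $1$. A matrix $\alpha_m+\alpha'_n$ represents the constant $\sum_m\alpha_m+\sum_n\alpha'_n$.

**Proposition 1.** *An affine function $f\ge0$ has a representation $g$ with $(\min f)/d\le g_{mn}\le\max f$.*

*Proof.* Take any representation $c$. Linear programming duality for the assignment problem [16] gives numbers with $\alpha_m+\alpha'_n\le c_{mn}$ and $\sum_m\alpha_m+\sum_n\alpha'_n=\min f$. Set
$$g_{mn}=c_{mn}-\alpha_m-\alpha'_n+(\min f)/d .$$
This represents $f$ and obeys the lower bound. Every entry belongs to some permutation, along which the non-negative entries sum to at most $\max f$. ∎

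The bounds on $\Gamma_X$ stated after Eq. (16) follow from this proposition and from evaluating $h$ on a maximising permutation.

**Proposition 2.** *Let $\epsilon<1/2$ and $\bar\epsilon=\epsilon/(1-2\epsilon)$. Let finitely many matrices $g^x$ satisfy $\sum_xg^x_{mn}=p_n$. Suppose that, for some probability vector $\nu$,*
$$g^x_{mn}\ge\bar\epsilon\sum_l|g^x_{ml}-\nu_xp_l|\qquad\text{for all }x,m,n.\tag{A1}$$
*Then there is a relabelling of the record (4) in which $x$ has probability $\sum_{m,n}g^x_{mn}T_{mn}$.*

*Proof.* The matrix $q=(q_{l|n})$ has unit column sums, and $\mathbb 1-q$ has induced $\ell_1$ norm at most $2\epsilon$. Hence
$$R=q^{-1}-\mathbb 1=\sum_{j\ge1}(\mathbb 1-q)^j$$
has norm at most $2\bar\epsilon$. The entries of any vector $Rv$ sum to zero, so each has modulus at most $\bar\epsilon\|v\|_1$.

Write $g^x_m$ for the $m$th row of $g^x$, regarded as a column vector, and define
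$$p_n\,k(x|m,n)=\big[g^x_m+R(g^x_m-\nu_xp)\big]_n.\tag{A2}$$
Condition (A1) gives $k\ge0$. Since $\sum_x(g^x_m-\nu_xp)=0$, we also have $\sum_xk=1$. Using $qR=\mathbb 1-q$,
$$\sum_nq_{l|n}\,p_n\,k(x|m,n)=g^x_{ml}+\nu_x(qp-p)_l .$$
By Eq. (4), the left-hand side represents the probability of $x$. The last term represents zero, because $\sum_l(qp-p)_l=0$. ∎

For the backward experiment, exchange rows with columns and replace $p$ by $p'$.

### A.2 The Optimal Work Distribution

**Proposition 3.** *Under Eq. (8), the least value of $\mathcal E$ is $1-C_*$. There is a Crooks pair with $\mathcal E_F,\mathcal E_B\le1-\min(C_{*F},C_{*B})$.*

*Proof.* For the lower bound, consider the $d$ processes $U_j=\sum_n|E'_{n+j}\rangle\langle E_n|$, with indices modulo $d$. By Eq. (8), their ideal work distributions have disjoint supports. Let $Y_j$ be the sum of the $M_W$ over the support for $U_j$, and put
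$$\bar Y=\frac1d\sum_j(U_j\otimes\mathbb 1)^\dagger Y_j(U_j\otimes\mathbb 1).$$
Then $0\le\bar Y\le\mathbb 1$. Since $\sum_jY_j\le\mathbb 1$, also $\mathrm{Tr}\,\bar Y\le d_P$.

Under $U_j$, the event $Y_j$ must have probability at least $1-\mathcal E$. Averaging over $j$ and evaluating the trace in the eigenbasis of the state gives
$$1-\mathcal E\le\mathrm{Tr}\big[\bar Y\,V(\tau\otimes\tau_P)V^\dagger\big]\le C_* .$$
For a randomised meter the middle term is averaged over the random choice, and the bound is unchanged.

To attain it, move the $d_P$ largest eigenvalues unitarily into the subspace where the system is in $|E_1\rangle$, keeping the state diagonal. Draw $n$ with probability $p_n$. Apply a uniformly random permutation of the levels that sends $1$ to $n$. Given $n$, the system is then in the state
$$\alpha|E_n\rangle\langle E_n|+(1-\alpha)\mathbb 1/d,\qquad C:=\alpha+(1-\alpha)/d=C_* .$$
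Measure the final energy and report $E'_m-E_n$. The record has probability
$$p_n\big[\alpha T_{mn}+(1-\alpha)/d\big]\ge C\,p_nT_{mn},$$
so $\mathcal E\le1-C$.

By sometimes applying an unrestricted random permutation, one obtains any $C\in[1/d,C_*]$. Choose $C=\min(C_{*F},C_{*B})$ in both experiments. The backward probability is then $p'_m[\alpha T_{mn}+(1-\alpha)/d]$, which is $e^{-\sigma_{mn}}$ times the forward one. ∎

To obtain Eq. (10), multiply each $p_n$ by each of the $d_P/d$ largest pointer eigenvalues. These $d_P$ products sum to $C_{\max}$, so $C_*\ge C_{\max}$. On the other hand, $\tau\otimes\tau_P\ge p_d\,\mathbb 1\otimes\tau_P$. The $(d-1)d_P$ smallest eigenvalues of the latter operator sum to $d\,p_d(1-C_{\max})$.

### A.3 Moments of Work

**Proposition 4.** *For non-congruent spectra and sufficiently small $\epsilon$, there is a relabelling that satisfies Eq. (11) with $\mathcal E=O(\epsilon)$. For any spectra, if $E'_n-E_n$ takes $r$ distinct values, no meter reproduces the first $2r$ moments.*

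*Proof.* Put $\bar w=(\mathrm{Tr}H'-\mathrm{Tr}H)/d$ and $w_{mn}=E'_m-E_n-\bar w$. The matrix $w$ represents zero. For non-congruent spectra, the function represented by $w_{mn}^2$ is positive at every permutation. By Proposition 1 it has a strictly positive representation $h$. With $\zeta_n=p_d/p_n\in(0,1]$, define
$$\chi^{(1)}_{mn}=(1-\zeta_n)w_{mn},\qquad \chi^{(2)}_{mn}=(1-\zeta_n)w_{mn}^2+\zeta_nh_{mn},\qquad \chi^{(3)}_{mn}=w_{mn}^3 .$$
The matrix $p_n\chi^{(j)}_{mn}$ differs from $p_nw_{mn}^j$ by a representation of zero. It therefore represents the ideal $j$th moment of $W-\bar w$. Furthermore, $\chi^{(2)}_{mn}>(\chi^{(1)}_{mn})^2$.

The triples obeying this strict inequality form an open set. Each is the moment vector of a two-point distribution, since such distributions can have any skewness. Enclose each of our $d^2$ triples in the interior of a simplex inside this set. Let $\mathcal X$ be the finite set containing all $w_{mn}$ and the atoms of two-point distributions for all vertices.

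Each triple is then interior to the convex hull of $\{(x,x^2,x^3):x\in\mathcal X\}$. It is thus a convex combination of these points with strictly positive weights $\omega^x_{mn}$. Set
$$g^x_{mn}=p_n\big[(1-\eta)\delta_{x,w_{mn}}+\eta\,\omega^x_{mn}\big],\qquad \eta=\frac{\bar\epsilon}{\min_{x,m,n}p_n\omega^x_{mn}} .$$
For small $\epsilon$ we have $\eta\le1$. For any $\nu$, the sum in Eq. (A1) is at most $\sum_lp_l=1$, so Proposition 2 applies. Reporting $W=x+\bar w$ gives Eq. (11). Since $Q_F\ge(1-\eta)P_F$, we also have $\mathcal E\le\eta$.

For the converse, let $\varphi(W)=\prod_{i=1}^r(W-v_i)^2$, where the $v_i$ are the values of $E'_n-E_n$. Its ideal average vanishes at $T=\mathbb 1$. If $2r$ moments were exact, Eq. (7) would make it vanish for every process. Both $E'_d-E_1$ and $E'_1-E_d$ would then be among the $v_i$.

The first requires an index $n$ with $E'_n=E'_d$ and $E_n=E_1$. The second requires an index $l$ with $E'_l=E'_1$ and $E_l=E_d$. The ordering of the spectra gives both $l<n$ and $l>n$, a contradiction. ∎

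### A.4 Exact Averages with Crooks' Relation

We use four additional readings, $\sigma=\theta,-\theta,\Omega,-\Omega$. With $t=e^{-\theta}$ and $\mu=e^{-\Omega}$, give them the weights
$$\text{forward: }(u,\ tu',\ a,\ \mu a'),\qquad \text{backward: }(tu,\ u',\ \mu a,\ a').\tag{A3}$$
For each label, the backward meter reports the negative of the forward work value. These weights obey Crooks' relation by construction. We require total weight $z$ in each direction, and contributions $S,S'$ to the two mean dissipations:
$$\begin{aligned}u+tu'+a+\mu a'&=z, &\qquad \theta(u-tu')+\Omega(a-\mu a')&=S,\\ tu+u'+\mu a+a'&=z, & \theta(u'-tu)+\Omega(a'-\mu a)&=S'.\end{aligned}\tag{A4}$$

**Proposition 5.** *Fix $\theta>0$ and let $c=\theta\tanh(\theta/2)$. For large $\Omega$, Eq. (A4) has a unique solution, which is linear in $(z,S,S')$. As $\Omega\to\infty$,*
$$u,u'\to\frac z{1+t},\qquad \Omega a\to S-cz,\qquad \Omega a'\to S'-cz.\tag{A5}$$

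*Proof.* In the unknowns $(u,u',\Omega a,\Omega a')$, the coefficient matrix converges to a block-triangular matrix whose determinant has modulus $1-t^2>0$. Its inverse therefore exists for large $\Omega$ and converges. Solving the limiting system gives Eq. (A5). ∎

**Proposition 6.** *If $s>0$ and $0<\epsilon\le1/K$, there are relabellings that satisfy Eq. (13).*

*Proof.* We construct the target distributions, check their properties, and then show that relabellings produce them.

*Construction.* Put
$$L=\beta(\Delta+\Delta'),\qquad \gamma=\frac{s}{2L},\qquad \eta=K\epsilon\le1,\qquad p_*=\min(p_d,p'_d).$$
Since $|\sigma_{mn}|\le L$, both $\Sigma_F$ and $\Sigma_B$ take values in $[s,L]$, and $\gamma\le1/2$. Let $J$ be the matrix with all entries $1/d$. The functions
$$S(T)=\Sigma_F(T)-\gamma\Sigma_F(J),\qquad S'(T)=\Sigma_B(T)-\gamma\Sigma_B(J)$$
take values in $[s/2,L]$. By Proposition 1 they have representations with entries $S_{mn},S'_{mn}\in[s/(2d),L]$.

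Choose $\theta$ so that $c=s/(8d)$. Solve Eq. (A4) entry by entry, with right-hand sides $S_{mn}$, $S'_{mn}$ and
$$z_{mn}=(1-\gamma)p_n\quad\text{(forward)},\qquad z_{mn}=(1-\gamma)p'_m\quad\text{(backward)}.$$
Both choices represent the constant $1-\gamma$. By linearity, the two sets of solution matrices represent *the same* functions $u,u',a,a'$ of $T$.

For the four additional labels, let $g^x$ be $\eta$ times the weights (A3), formed from the solution matrices of the respective direction. For the ordinary label $(i,j)$, with forward work value $E'_i-E_j$, take
$$\begin{aligned}g^{(i,j)}_{mn}&=p_j\big[(1-\eta)\delta_{mi}\delta_{nj}+\eta\gamma\,p_n/d\big]&&\text{(forward)},\\ g^{(i,j)}_{mn}&=p'_i\big[(1-\eta)\delta_{mi}\delta_{nj}+\eta\gamma\,p'_m/d\big]&&\text{(backward)}.\end{aligned}$$
By Eq. (A4), the forward matrices sum to $p_n$ and the backward matrices sum to $p'_m$.

*Properties.* The label $(i,j)$ has forward probability $p_j[(1-\eta)T_{ij}+\eta\gamma/d]$. Its backward probability is the same expression with $p'_i$ in place of $p_j$. Together with Eq. (A3), this proves Crooks' relation for each label, and hence for each work value. The forward mean is
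$$\langle\sigma\rangle=(1-\eta)\Sigma_F(T)+\eta\gamma\Sigma_F(J)+\eta S(T)=\Sigma_F(T).$$
The backward mean is exact in the same way. In both directions $Q\ge(1-\eta)P$, so $\mathcal E\le\eta$.

*Realisation.* We verify Eq. (A1) for the forward matrices. The backward check is its transpose. Equation (12) gives $K-2=2d/(\gamma p_*)$. From $\epsilon\le1/K$ and $p_*\le1/d$ we obtain
$$\bar\epsilon\le\frac{\eta}{K-2}=\frac{\eta\gamma p_*}{2d}\le\frac{s}{4d^2L}.\tag{A6}$$
Choose the probability vector
$$\nu_{(i,j)}=(1-\eta+\eta\gamma)\frac{p_j}d,\qquad \nu_\theta=\frac{\eta(1-\gamma)}{1+t},\qquad \nu_{-\theta}=t\nu_\theta,\qquad \nu_{\pm\Omega}=0 .$$
There are three types of label.

1. For $x=(i,j)$, we have $g^x_{ml}-\nu_xp_l=(1-\eta)p_j(\delta_{mi}\delta_{lj}-p_l/d)$. The right-hand side of Eq. (A1) is at most $2\bar\epsilon p_j$. By Eq. (A6), this is at most $\eta\gamma p_jp_n/d\le g^x_{mn}$.

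2. For $x=\pm\Omega$, the limits of $\Omega a_{mn}$ and $\Omega a'_{mn}$ in Eq. (A5) lie strictly between $s/(4d)$ and $L$. For large $\Omega$, every entry of $g^x$ is therefore positive and at least $s/(4d^2L)$ times its row sum. Equation (A6) then gives Eq. (A1).

3. For $x=\pm\theta$, divide Eq. (A1) by $\eta$. As $\Omega\to\infty$, the left-hand side tends to $p_n\nu_x/\eta>0$ and the sum on the right tends to zero. Neither of these rescaled quantities depends on $\epsilon$, and $\bar\epsilon\le1$.

One sufficiently large $\Omega$ thus works in both directions and for all $\epsilon\le1/K$. Proposition 2 supplies the relabellings. ∎

Inserting the estimate of case 1 into Eq. (A2) also gives $k((m,n)|m,n)\ge1-\eta$. Each record therefore keeps its usual reading with at least this probability.

### A.5 Thresholds and the Least Bias

Let $\mathcal C_F$ be the convex cone of functions that have a representation with
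$$y_m\le g_{mn}\le\kappa_F\,y_m\qquad\text{for some }y_m\ge0.\tag{A7}$$
Define $\mathcal C_B$ in the same way, with columns in place of rows and $\kappa_B$ in place of $\kappa_F$. Propositions 7 and 9 have transposed versions for the backward experiment.

**Proposition 7.** *There is $\lambda>0$ with the following property. If $f_1,\dots,f_k\in\mathcal C_F$ and $\sum_i\max f_i\le\lambda$, then some meter has mutually exclusive events with probabilities $f_i(T)$.*

*Proof.* Add a maximally mixed ancilla of dimension $d\,2^d$. The extreme eigenvalues $\lambda$ and $\kappa_F\lambda$ of the joint state now each have at least this multiplicity. Choose pointer basis states $|A\rangle$ indexed by the subsets $A\subseteq\{1,\dots,d\}$. Let $v^A_n=\kappa_F$ for $n\in A$, and $v^A_n=1$ otherwise.

Let $V$ permute the eigenvalues so that $|E_n\rangle|A\rangle$ has weight $\lambda v^A_n$. After the process, measure the energy and the pointer basis. The outcome $(m,A)$ has probability $\lambda\sum_nT_{mn}v^A_n$.

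The $v^A$ are the vertices of the cube $[1,\kappa_F]^d$. Row $m$ of a representation (A7) of $f_i$ can thus be written as $y^i_m\sum_A\omega^i_{mA}v^A$, with convex weights $\omega^i_{mA}$. On outcome $(m,A)$, announce event $i$ with probability $y^i_m\omega^i_{mA}/\lambda$. These probabilities sum to at most one, because $y^i_m\le\max f_i$. Event $i$ then has probability $f_i(T)$. ∎

**Proposition 8.** *The least bias under Jarzynski's equality is $\min_{f\in\mathcal C_F}\max_T|f-\Sigma_F|$. For Crooks pairs the same holds with $\mathcal C_F\cap\mathcal C_B$.*

*Proof.* Let $\varphi=e^{-\sigma}-1+\sigma\ge0$ and $Y=\sum_W\varphi\,M_W$. Under Jarzynski's equality, $\langle\sigma\rangle$ is the expectation of $Y\ge0$.

Replace $U$ by $\Phi'U\Phi$ and average over independent, uniformly random diagonal unitaries $\Phi,\Phi'$ in the two energy bases. This leaves $T$ unchanged and turns $\langle\sigma\rangle$ into
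$$f(T)=\sum_{m,n}T_{mn}\,\mathrm{Tr}(Y_m\rho_n).$$
Here $Y_m=\langle E'_m|Y|E'_m\rangle$ and $\rho_n=\langle E_n|V(\tau\otimes\tau_P)V^\dagger|E_n\rangle$ are pointer operators.

If $\lambda$ is the smallest eigenvalue of the joint state, then $\lambda\mathbb 1\le\rho_n\le\kappa_F\lambda\mathbb 1$. Thus Eq. (A7) holds with $y_m=\lambda\,\mathrm{Tr}\,Y_m$, and $f\in\mathcal C_F$. Convexity covers randomised meters. If the bias is $b$, then $|f-\Sigma_F|\le b$ at all permutations, and hence everywhere.

For a Crooks pair, the forward average of $\varphi$ equals the backward average of $e^\sigma\varphi\ge0$, with $\sigma$ evaluated at the negated reading. Applying the same argument to the backward meter gives $f\in\mathcal C_B$.

Conversely, let $f\in\mathcal C_F$. For small $\zeta>0$, Proposition 7 provides an event of probability $\zeta f(T)$. Choose $\Omega$ with $\Omega\tanh(\Omega/2)=1/\zeta$. If the event occurs, report $\sigma=\pm\Omega$ with probabilities $1/(1+e^{\mp\Omega})$. Otherwise report $\sigma=0$. Then $\langle e^{-\sigma}\rangle=1$ and $\langle\sigma\rangle=f$.

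If also $f\in\mathcal C_B$, use the same rule for the backward dissipation $\beta(W+\Delta F)$, with a common $\zeta$. The resulting pair obeys Crooks' relation. Both cones are polyhedral, so the minima are attained. ∎

**Proposition 9.** *Let $f$ be affine and minimal at $T=\mathbb 1$, and let $\kappa_F\ge d$. Then $f\in\mathcal C_F$ if and only if $(\kappa_F-1)\min f\ge\Gamma_F(f)$.*

*Proof.* Write $\kappa=\kappa_F$. Suppose the inequality holds, and let $h$ be optimal in Eq. (16). Choose $y_m\ge\max_nh_{mn}/(\kappa-1)$ with $\sum_my_m=\min f$. Then $g_{mn}=h_{mn}+y_m$ represents $f$ and satisfies Eq. (A7).

Conversely, let $g$ represent $f$ and satisfy Eq. (A7). Put $e_m=g_{mm}-y_m\ge0$, $e=\sum_me_m$ and $y=\sum_my_m$, so that $y+e=\min f$. The matrix $\ell_{mn}=g_{mn}-g_{mm}$ represents $f-\min f$, has zero diagonal, and obeys $\ell_{mn}\ge-e_m$.

Regard $\ell_{mn}$ as the length of an edge $m\to n$. A directed cycle extends to a permutation by adding fixed points, so no cycle has negative length. Let $\pi_n$ be the least length of a path ending at $n$, allowing the empty path [16]. Shortest paths can be chosen to leave each vertex at most once. Hence
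$$-e\le\pi_n\le0,\qquad \pi_n\le\pi_m+\ell_{mn}.$$
Thus $h_{mn}=\ell_{mn}+\pi_m-\pi_n$ is a non-negative representation of $f-\min f$. It satisfies $h_{mn}\le(\kappa-1)y_m-e_m+e$. Summing the row maxima gives
$$\Gamma_F(f)\le(\kappa-1)y+(d-1)e\le(\kappa-1)\min f.\qquad∎$$

**Proposition 10.** *For $\kappa_F,\kappa_B\ge d$, the thresholds (17) and (18) and the bounds (19) hold as stated in Sec. IV.*

*Proof.* Equation (17) follows directly from Propositions 8 and 9.

Adding a constant to $f$ does not change $\Gamma_X(f)$. Hence $\Sigma_F+b_F\in\mathcal C_F$, which gives the upper bound in Eq. (19).

For the lower bound, let $f\in\mathcal C_F$ with $|f-\Sigma_F|\le b$. By Proposition 1, $\Sigma_F+b-f$ has a representation with entries in $[0,2b]$. Adding $2b/(\kappa_F-1)$ to every entry produces a matrix of the form (A7). Adding $f$ back shows that
$$\Sigma_F+b\Big(1+\frac{2d}{\kappa_F-1}\Big)\in\mathcal C_F .$$
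Proposition 9 now gives the lower bound. For Crooks pairs, apply both arguments to each cone.

If a Crooks pair has both means exact, Proposition 8, applied in each direction, places $\Sigma_F$ and $\Sigma_B$ in both cones. This gives the non-strict form of Eq. (18).

Finally, assume the strict inequalities. A cone element plus a positive constant is an interior point of the cone, since it has a positive representation with all the relevant ratios strictly below $\kappa_X$. For small $\theta$, with $c=\theta\tanh(\theta/2)$, the functions $\Sigma_F-c$ and $\Sigma_B-c$ are therefore interior to both cones.

Solve Eq. (A4) with $(z,S,S')=(1,\Sigma_F,\Sigma_B)$. Set $u_0=1/(1+t)-\xi$ for a small $\xi>0$. By Eq. (A5), for large $\Omega$ the functions $a$, $a'$, $u-u_0$ and $u'-u_0$ lie in both cones and are at most $2\xi$.

With probability $u_0$, the forward meter reports $\theta$ outright. Otherwise it uses Proposition 7 to report $\theta$, $\Omega$ or $-\Omega$ with probabilities $(u-u_0,\,a,\,\mu a')/(1-u_0)$. This is possible when $\xi$ is small enough. In all remaining cases it reports $-\theta$. By Eq. (A4), it realises the forward weights (A3). The backward meter is built in the same way, with primed and unprimed functions exchanged. ∎

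### A.6 Driven Two-Level System

For $d=2$, an affine function is fixed by its values $f_0$ and $f_1$ at the identity and the swap. If $f\in\mathcal C_X$, these values are non-negative and neither exceeds $\kappa_X$ times the other. Conversely, under this condition the matrix with diagonal entries $f_0/2$ and off-diagonal entries $f_1/2$ shows that $f\in\mathcal C_X$.

By Proposition 8, any attainable bias therefore satisfies $\max\Sigma_F-b\le\kappa(\min\Sigma_F+b)$. The least such $b\ge0$ is attained by $f_0=\min\Sigma_F+b$ and $f_1=\max\Sigma_F-b$. This proves Eq. (20).

Suppose first that the gap changes from $E$ to $E'\ne E$. The bias vanishes as soon as $\kappa\ge\max\Sigma_F/\min\Sigma_F$. As $\beta\to0$, this ratio tends to $(E+E')^2/(E-E')^2$. For a doubled gap, the threshold in that limit is $\kappa=9$.

Now let $H'=H$, with gap $E$, and take a pointer of $N$ qubits with gap $E_P$. This is the example of Ref. [6]. The first measurement there raises the excited population by $(1-C_{\max})\tanh(\beta E/2)$. Its worst-case bias and the optimal bias, both in units of energy, are respectively
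$$(1-C_{\max})\,E\tanh\frac{\beta E}2\qquad\text{and}\qquad \frac{1}{1+e^{\beta E+N\beta_PE_P}}\,E\tanh\frac{\beta E}2.\tag{A8}$$

For odd $N$, $1-C_{\max}$ is the probability that a majority of the pointer qubits are excited. The binomial large-deviation formula gives $1-C_{\max}=[\cosh(\beta_PE_P/2)]^{-N+o(N)}$, as used in Sec. IV.

The coldest pointer shown in the bias plots of Ref. [6] has $N=3$ and $\beta_PE_P=5/2$, with $\beta E=1/30$. The two prefactors in Eq. (A8) are then approximately $1.6\times10^{-2}$ and $5.3\times10^{-4}$. The same thermal pointer, supplemented only by maximally mixed ancillas and random choices, thus permits a bias about thirty times smaller while satisfying Crooks' theorem exactly.
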